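\documentclass[oneside,a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Lo}{\mathbb{L}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Id}{\operatorname{Id}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{examples}{Examples}[section]
\newtheorem{Remarks}{Remarks}[section]

\begin{document}

\title{Round spheres and compact conformally flat submanifolds in critical codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every point of an isometric immersion $f\colon\Sp^n\to\R^{2n-1}$ is weak-umbilic. We also prove that a compact conformally flat submanifold $f\colon M^n\to\R^{n+p}$, $p\le n-2$, has a principal normal of multiplicity at least $n-p$ at every point if and only if $M^n$ is Kleinian. In particular, a conformal immersion of $\Sp^3$ into $\R^4$ has at most two distinct principal curvatures everywhere.
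\end{abstract}

\section{Introduction}

A classical theorem of \'E. Cartan \cite{Ca} states that a conformally flat hypersurface of $\R^{n+1}$, $n\ge4$, has at each point a principal curvature of multiplicity at least $n-1$. J. D. Moore \cite{Mo1,Mo2} extended it to conformally flat submanifolds $f\colon M^n\to\R^{n+p}$ with $p\le n-3$, which always carry a principal normal vector of multiplicity at least $n-p$. The global theory of these submanifolds rests on those two facts. They led to Moore's restrictions on the homology of compact examples \cite{Mo1}, and to the description of compact hypersurfaces of dimension $n\ge4$ by do Carmo, Dajczer and Mercuri \cite{CDM} and by Pinkall \cite{Pi}, who showed that these are classical Schottky manifolds.

The conclusion fails locally in the next codimension $p=n-2$, which we call \emph{critical}. Cartan himself found conformally flat hypersurfaces of $\R^4$ with three distinct principal curvatures, and there is now a rich local theory of them and of their higher dimensional analogues (see \cite{HJ} and \cite{DOV}). The global results just quoted do not reach this case.

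The same threshold appears for isometric immersions of the unit sphere $\Sp^n$ into $\R^{n+p}$. If $p\le n-2$, then by results of O'Neill \cite{ON} and Moore \cite{Mo2} every point is \emph{weak-umbilic}, that is, some unit normal vector has the identity as its shape operator. If $p=n-1$, then open subsets of $\Sp^n$ admit many isometric immersions with no weak-umbilic point (see \cite{Mo2} and \cite{DT1}). On the global side, Moore studied in \cite{Mo3} the extension of isometric immersions of spheres to the ball. In \cite{Mo4} he used Euler characters to prove that a compact manifold of constant positive curvature in $\R^{2n-1}$ is simply connected, along with a conformal version of this result.

One is thus led to ask whether the exceptional local examples can be pieces of compact ones. To the best of our knowledge, this has remained open even for isometric immersions $\Sp^n\to\R^{2n-1}$, $n\geq3$, and for conformal immersions $\Sp^3\to\R^4$.

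In this article we show that the answer is negative in both cases. One step of our argument resembles an idea of Antas and Tojeiro \cite{AT}. In their classification of submanifolds with constant Moebius curvature and flat normal bundle, they turn conformal flatness into orthogonality relations among the principal normals, and obtain rigidity by exhibiting more orthogonal vectors than the dimension allows. We carry out a similar count in the Lorentzian normal space of the light cone lift, with no assumption on the normal bundle. In critical codimension it no longer yields a multiple principal normal, but it does yield a direction whose normal curvature vector is causal. This is enough for a maximum principle, which we apply to a Moebius invariant function of two points. The use of two-point functions is borrowed from work such as \cite{An} and \cite{Br}.

Our main result is that, for compact $M^n$ and $p\le n-2$, the conclusion of the theorems of Cartan and Moore holds if and only if $M^n$ is Kleinian; see Theorem \ref{main}. This covers all simply connected manifolds and all those with nonnegative scalar curvature. It also shows that every compact conformally flat submanifold with $p\le n-3$ is uniformized by a torsion-free Kleinian group. The isometric problem is solved completely, in any ambient space form, in Theorem \ref{spheres}. We do not decide whether a compact non-Kleinian manifold can be conformally immersed in critical codimension.

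\section{Preliminaries}

This section fixes the notation and gathers the basic facts used later. Manifolds are connected, maps are smooth, and $\Q^m_{\tilde c}$ is the simply connected space form of curvature $\tilde c$.

\subsection{Principal normal vectors}

Let $\alpha^f$ be the second fundamental form of an isometric immersion $f$. A normal vector $\eta$ at $x$ is a \emph{principal normal vector} of \emph{multiplicity} $s\geq 1$ if
$$E_\eta=\{X\in T_xM:\alpha^f(X,Y)=\langle X,Y\rangle\eta\ \text{ for all } Y\in T_xM\}$$
has dimension $s$. These subspaces are unaffected by conformal changes of the ambient metric. Hence, when dealing with conformal immersions, we may replace $\R^m$ by $\Sp^m$.

For an isometric immersion $f\colon\Sp^n\to\Q^m_{\tilde c}$ with $\tilde c<1$, a point is \emph{weak-umbilic} if the shape operator of some unit normal vector at that point is $\sqrt{1-\tilde c}\,\Id$.

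\subsection{Conformally flat manifolds}

Let $(M^n,g)$, $n\ge3$, be conformally flat. Its sectional curvatures are given in terms of the Schouten tensor $P=P_g$ by $K(X,Y)=P(X,X)+P(Y,Y)$ for orthonormal $X,Y$. For a positive function $u$ one has
\begin{equation}\label{schouten}
P_{u^{-2}g}=P_g+\frac1u\Hess u-\frac{\|\grad u\|^2}{2u^2}\,g .
\end{equation}

\begin{lemma}\label{positive}
Let $f\colon M^n\to\Sp^m$, $n\geq 3$, be an isometric immersion of a conformally flat manifold, and let $\eta$ be a principal normal vector of multiplicity at least two. Then $P(X,X)=\frac12(1+\|\eta\|^2)$ for every unit $X\in E_\eta$.
\end{lemma}

\begin{proof}
Take orthonormal vectors $X,Y,Z$ with $X,Y\in E_\eta$. The Gauss equation gives $K(X,Z)=K(Y,Z)$ and $K(X,Y)=1+\|\eta\|^2$. The first equality says that $P(X,X)=P(Y,Y)$, and the second one gives their sum.
\end{proof}

By a theorem of Kuiper \cite{Ku}, the universal cover of $M^n$ admits a conformal immersion $\delta\colon\tilde M^n\to\Sp^n$, unique up to Moebius transformations, called the \emph{developing map}. We say that $M^n$ is \emph{Kleinian} if it is conformal to $\Omega/\Gamma$, where $\Omega\subset\Sp^n$ is open and connected and $\Gamma$ is a group of Moebius transformations acting freely and properly discontinuously on $\Omega$. This is the case whenever $\delta$ is injective. We allow $\Omega=\Sp^n$, and then conditions at $\partial\Omega$ are void.

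\begin{lemma}\label{blowup}
Let $M^n=\Omega/\Gamma$ be compact, and write the pull-back to $\Omega$ of a metric in its conformal class as $\varphi^2g_{\Sp^n}$. Then $\varphi(x)\to\infty$ as $x\to\partial\Omega$.
\end{lemma}

\begin{proof}
Choose a compact set $C\subset\Omega$ with $\Gamma C=\Omega$, and $\epsilon>0$ such that the closed $\epsilon$-neighborhood $C'$ of $C$ lies in $\Omega$. The translates of $C'$ have bounded overlap, so their spherical volumes have a finite sum. Let $x_k=\gamma_ky_k\to\partial\Omega$, with $\gamma_k\in\Gamma$ and $y_k\in C$. The $\gamma_k$ leave every finite subset of $\Gamma$. Hence $\gamma_k$ maps the $\epsilon$-ball about $y_k$ onto a round ball of radius $r_k\to0$. Since it is an isometry between the Poincar\'e metrics of these balls, its conformal factor satisfies $|\gamma_k'(y_k)|=O(r_k)$. Therefore $\varphi(x_k)=\varphi(y_k)/|\gamma_k'(y_k)|\to\infty$.
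\end{proof}

\subsection{Lifts to the light cone}

Let $\V^{m+1}$ be the future light cone of the Minkowski space $\Lo^{m+2}=\R\times\R^{m+1}$. We write $\|v\|^2=\langle v,v\rangle$, whatever its sign. Recall that $\langle v,w\rangle\le0$ if $v$ and $w$ are both causal and future-directed.

If $f\colon(M^n,g)\to\Sp^m$ is a conformal immersion with $\|f_*X\|=\varphi\|X\|$, then its \emph{lift}
$$F=\varphi^{-1}(1,f)\colon M^n\to\V^{m+1}\subset\Lo^{m+2}$$
is an isometric immersion, and every isometric immersion into $\V^{m+1}$ arises in this way (see Chapter 9 of \cite{DT}). Replacing $g$ by $\rho^2g$ replaces $F$ by $\rho F$. Moebius transformations of $\Sp^m$ correspond to linear isometries of $\Lo^{m+2}$ that preserve $\V^{m+1}$.

The position vector $F$ is normal, and the second fundamental form $\alpha$ of $F$ in $\Lo^{m+2}$ satisfies
\begin{equation}\label{position}
\langle\alpha(X,Y),F\rangle=-\langle X,Y\rangle .
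\end{equation}
Moreover, $\langle\alpha(X,Y),(0,\xi)\rangle=\varphi^{-1}\langle\alpha^f(X,Y),\xi\rangle$ for every $\xi$ normal to $f$. Thus a principal normal vector $\zeta$ of $F$ gives a principal normal vector $\eta$ of $f$ with $E_\zeta\subset E_\eta$.

The lift of the inverse stereographic projection, with respect to the flat metric $g_0$ of $\R^n$, is
$$D_0(x)=\Big(\frac{1+\|x\|^2}{2},\,x,\,\frac{\|x\|^2-1}{2}\Big).$$
It satisfies $-2\langle D_0(x),D_0(y)\rangle=\|x-y\|^2$, and $\langle D_0(x),z\rangle$ is constant if $z\in\V^{n+1}$ represents the pole of the projection.

Now let $\Omega\subset\Sp^n$ be open and let $f\colon\Omega\to\Sp^m$ be a conformal immersion, with conformal factor $\varphi$ relative to the round metrics. Denote by $F$ and $D$ the lifts of $f$ and of the inclusion $\Omega\subset\Sp^n$ with respect to one and the same metric in the conformal class. For $x\neq y$ define the \emph{chord ratio}
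\begin{equation}\label{ratio}
\Lambda(x,y)=\frac{\langle F(x),F(y)\rangle}{\langle D(x),D(y)\rangle}=\frac{\|f(x)-f(y)\|^2}{\varphi(x)\varphi(y)\|x-y\|^2}.
\end{equation}
It does not depend on the metric used at $x$, nor on the one used at $y$. Since $f$ is conformal, $\Lambda(x,y)\to1$ as $x\to y$.

\section{Examples}

We first give examples that delimit our results. Then we compute the chord ratio of the cylinder over an isometric immersion of a sphere.

\begin{examples}\label{ex}
$(i)$ The rotation hypersurface of $\R^{n+1}$ over a closed curve in the open half-plane is conformal to $\Sp^{n-1}\times\Sp^1$. It is compact and Kleinian, and has everywhere a principal curvature of multiplicity at least $n-1$.

$(ii)$ The Clifford torus $T^n\subset\Sp^{2n-1}$ is compact and flat, hence Kleinian, and has $n$ distinct principal normals. Thus the bound $p\le n-2$ in Theorem \ref{main} is sharp.

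$(iii)$ The cone in $\R^{2n-2}$ over the Clifford torus $T^{n-1}\subset\Sp^{2n-3}$ is conformal to $T^{n-1}\times\R$, hence Kleinian. It has critical codimension and $n$ distinct principal normals. Thus compactness cannot be dropped.
\end{examples}

Regard $\Q^m_{\tilde c}$ as $\R^m$ if $\tilde c=0$, and otherwise as the usual hyperquadric of radius $r=|\tilde c|^{-1/2}$ in $\R^{m+1}$ or $\Lo^{m+1}$. Define an isometric immersion $J_{\tilde c}\colon\Q^m_{\tilde c}\times\R\to\V^{m+2}$ by
$$J_{\tilde c}(q,t)=\begin{cases}(r\cosh(t/r),\,r\sinh(t/r),\,q)&\text{if }\tilde c>0,\\ D_0(q,t)&\text{if }\tilde c=0,\\ (q,\,r\cos(t/r),\,r\sin(t/r))&\text{if }\tilde c<0.\end{cases}$$
It is the lift of a conformal local diffeomorphism $\Theta_{\tilde c}\colon\Q^m_{\tilde c}\times\R\to\Sp^{m+1}$. In particular, $\Theta_1$ identifies $\Sp^n\times\R$ with the complement $\Omega$ of two points in $\Sp^{n+1}$.

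\begin{lemma}\label{cylinder}
Let $f\colon\Sp^n\to\Q^m_{\tilde c}$, $\tilde c<1$, be an isometric immersion. The chord ratio of $\hat f=\Theta_{\tilde c}\circ(f\times\Id)\colon\Omega\to\Sp^{m+1}$ is
\begin{equation}\label{cylratio}
\Lambda((x,t),(y,s))=\frac{\|f(x)-f(y)\|^2+\sigma_{\tilde c}(t-s)}{\|x-y\|^2+\sigma_1(t-s)},
\end{equation}
where $\sigma_{\tilde c}(t)$ equals $4r^2\sinh^2(t/2r)$, $t^2$ or $4r^2\sin^2(t/2r)$ according as $\tilde c$ is positive, zero or negative. For fixed $(y,s)$, it tends to zero as $(x,t)\to\partial\Omega$.
\end{lemma}

\begin{proof}
With respect to the product metric, $F=J_{\tilde c}\circ(f\times\Id)$ and $D=J_1$. Formula \eqref{cylratio} follows because $-2\langle v,w\rangle=\|v-w\|^2$ for null vectors $v,w$. As $\tilde c<1$, we have $\sigma_{\tilde c}(t)/\sigma_1(t)\to0$ when $|t|\to\infty$.
\end{proof}

\section{Light cone lifts of conformally flat submanifolds}

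\subsection{The Gauss equation in critical codimension}

Let $F$ be an isometric immersion of a flat manifold $M^n$ into $\V^{n+p+1}$. Its normal spaces are Lorentzian of dimension $p+2$. The Gauss equation says that
\begin{equation}\label{gauss}
\langle\alpha(X,Y),\alpha(Z,W)\rangle\ \text{ is symmetric in }X,Y,Z,W.
\end{equation}
Suppose for a moment that an orthonormal basis $X_1,\dots,X_n$ diagonalizes $\alpha$. Then the vectors $\alpha(X_i,X_i)$ are mutually orthogonal, which is the light cone counterpart of the orthogonality relations in Section 4 of \cite{AT}. If $p+2\le n$, they cannot all be spacelike. The next lemma does the count in general. Its proof combines Otsuki's minimization argument \cite{Ot} with Moore's regular elements of flat bilinear forms \cite{Mo2}.

\begin{lemma}\label{algebra}
Assume that $p\le n-2$. At a given point, let $\mu$ be the minimum of $\|\alpha(X,X)\|^2$ over all unit tangent vectors $X$. Then $\mu\le0$. If $\mu=0$, then $F$ has at that point a principal normal vector of multiplicity at least $n-p$.
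\end{lemma}

\begin{proof}
Let $X$ realize the minimum and set $\zeta=\alpha(X,X)$. By \eqref{position}, $\zeta$ and $F$ span a Lorentzian plane. Its orthogonal complement $N_0$ in the normal space is positive definite of dimension $p$. For a unit vector $Y\perp X$ and $X_t=\cos t\,X+\sin t\,Y$, we get from \eqref{gauss} that
$$\|\alpha(X_t,X_t)\|^2=\mu+4t\langle\zeta,\alpha(X,Y)\rangle+t^2\big(6\|\alpha(X,Y)\|^2-2\mu\big)+O(t^3).$$
Hence $\langle\zeta,\alpha(X,Y)\rangle=0$ and $\mu\le3\|\alpha(X,Y)\|^2$. In view of \eqref{position}, the linear map $Y\mapsto\alpha(X,Y)$ takes $X^\perp$ into $N_0$. Let $L$ be its kernel and $R$ its image. Then
$$\dim L=n-1-\dim R\ge n-1-p\ge1,$$
and choosing $Y\in L$ gives $\mu\le0$.

Suppose that $\mu=0$, so that $\zeta$ is null. For $Y\in L$ and arbitrary $Z$, define
$$\beta(Y,Z)=\alpha(Y,Z)-\langle Y,Z\rangle\zeta.$$
For every $W$ we have $\langle\alpha(Y,Z),\alpha(X,W)\rangle=\langle\alpha(X,Y),\alpha(Z,W)\rangle=0$, so $\alpha(Y,Z)$ is orthogonal to $\zeta$ and to $R$. Together with \eqref{position}, this shows that $\beta$ takes values in $N_0\cap R^\perp$, which has dimension $p-\dim R$. It also shows that
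$$\langle\beta(Y,Z),\beta(Y',Z')\rangle=\langle\alpha(Y,Z),\alpha(Y',Z')\rangle$$
is symmetric in $Z$ and $Z'$.

Choose $Z_0$ for which $B=\beta(\cdot,Z_0)$ has maximal rank, and let $L_0\subset L$ be the kernel of $B$. Then
$$\dim L_0\ge\dim L-(p-\dim R)=n-1-p\ge1.$$
Take $Y\in L_0$ and any $Z$. Then $\beta(Y,Z)\in B(L)$, for otherwise $\beta(\cdot,Z_0+tZ)$ would have larger rank than $B$ for small $t\neq0$. On the other hand,
$$\langle\beta(Y,Z),BY'\rangle=\langle BY,\beta(Y',Z)\rangle=0\quad\text{for all }Y'\in L.$$
Since $N_0$ is positive definite, $\beta(Y,Z)=0$. Thus $L_0\subset E_\zeta$.

Finally, fix a unit vector $Y\in L_0$. For $Z\perp X$, two applications of \eqref{gauss} give
$$\|\alpha(X,Z)\|^2=\langle\zeta,\alpha(Z,Z)\rangle=\|\alpha(Y,Z)\|^2=\langle Y,Z\rangle^2\|\zeta\|^2=0 .$$
As $\alpha(X,Z)\in N_0$, it vanishes. Hence $X\in E_\zeta$ as well, and $\dim E_\zeta\ge n-p$.
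\end{proof}

\subsection{The chord inequality}

The first assertion of Lemma \ref{algebra} gives a maximum principle for the chord ratio. The resulting inequality, read near the diagonal, puts us in the situation of the second assertion.

\begin{proposition}\label{chord}
Let $\Omega\subset\Sp^n$ be open and let $f\colon\Omega\to\Sp^{n+p}$, $1\le p\le n-2$, be a conformal immersion. Assume that, for each $y\in\Omega$, $\Lambda(x,y)\to0$ as $x\to\partial\Omega$. Then $\Lambda\le1$, and $f$ has at every point a principal normal vector of multiplicity at least $n-p$.
\end{proposition}

\begin{proof}
Fix $y\in\Omega$ and identify $\Sp^n\setminus\{y\}$ with $\R^n$ by stereographic projection. Let $F$ be the lift of $f$ on $\Omega\setminus\{y\}$ with respect to the flat metric. The denominator in \eqref{ratio} is then a negative constant, so
$$h:=\Lambda(\cdot,y)=-\langle F,w\rangle$$
for some $w\in\V^{n+p+1}$. By Lemma \ref{algebra}, at each point there is a unit vector $X$ such that $\alpha(X,X)$ is causal. It is future-directed by \eqref{position}. Therefore
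\begin{equation}\label{hess}
\Hess h(X,X)=-\langle\alpha(X,X),w\rangle\ge0 .
\end{equation}

Suppose that $h(x_0)>a>1$ for some $x_0$ and $a$. Since $h$ tends to $1$ at $y$ and to $0$ at $\partial\Omega$, the set $C=\{h\ge a\}$ is a compact subset of $\Omega\setminus\{y\}\subset\R^n$. For small $\epsilon>0$, the function $h+\epsilon\|x\|^2$ attains its maximum over $C$ at a point where $h>a$, hence at an interior point. There $\Hess h\le-2\epsilon g_0$, contradicting \eqref{hess}. Thus $\Lambda\le1$.

Now take any $x\in\Omega$, and use flat coordinates given by a stereographic projection whose pole is not $x$. For a unit vector $X$, the curve $c(t)=F(x+tX)$ has unit speed, so $\langle c',c'''\rangle=-\|c''\|^2$. Also $c''(0)=\alpha(X,X)$. Consequently,
$$\Lambda(x+tX,x-tX)=\frac{\|c(t)-c(-t)\|^2}{4t^2}=1-\frac{t^2}{3}\|\alpha(X,X)\|^2+o(t^2).$$
Since $\Lambda\le1$, we obtain $\|\alpha(X,X)\|^2\ge0$ for all $X$. Hence $\mu=0$ in Lemma \ref{algebra}, and the last assertion follows.
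\end{proof}

\subsection{Injectivity of the developing map}

The next result is intrinsic. It should be compared with the injectivity theorem of Schoen and Yau \cite{SY}, whose hypothesis concerns the trace of the Schouten tensor.

\begin{proposition}\label{injective}
Let $(M^n,g)$, $n\ge3$, be a compact conformally flat manifold whose Schouten tensor has at least two positive eigenvalues at every point. Then its developing map is injective.
\end{proposition}

\begin{proof}
Let $D\colon\tilde M\to\V^{n+1}$ be the lift of $\delta$ with respect to $g$, and set $v_z=-\langle D,z\rangle\geq 0$ for $z\in\V^{n+1}$. Deck transformations permute the functions $v_z$, because they change $\delta$ by Moebius transformations.

Suppose that $\delta(y)=\delta(y')$ with $y\ne y'$, and let $z$ be a positive multiple of $D(y)$. Then $y$ and $y'$ are isolated zeros of $v=v_z$. Hence the infimum of $\max_\gamma v$ over all paths $\gamma$ from $y$ to $y'$ is positive, and we scale $z$ so that it equals $1$. Let $U$ be the component of $\{v<1\}$ that contains $y$, and let $U'$ be the union of the other components. Then $y'\in U'$. For each $k$ there is a path from $y$ to $y'$ on which $v<1+1/k$. On it there is a point $x_k$ with
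$$d(x_k,U)=d(x_k,U')=:d_k .$$
Notice that $d_k$ is the distance from $x_k$ to $\{v<1\}$.

Since $M$ is compact, after applying deck transformations and passing to a subsequence we may assume that $x_k$ converges. This replaces $v,U,U'$ by $v_k=v_{z_k}$, $U_k$, $U_k'$. Use $\delta$ and a stereographic projection to get coordinates centered at the limit point, in which $g=u^{-2}g_0$ and $D=u^{-1}D_0$. Then $v_k=Q_k/u$, where $Q_k=-\langle D_0,z_k\rangle$ is either of the form $a_k\|x-p_k\|^2$ with $a_k>0$, or a positive constant, in which case we put $a_k=0$. With derivatives taken with respect to $g_0$,
\begin{equation}\label{quadric}
\Hess Q_k=2a_kg_0\quad\text{and}\quad\|\grad Q_k\|^2=4a_kQ_k .
\end{equation}
Put $h_k=Q_k-u$, so that $\{v_k<1\}=\{h_k<0\}$ in the chart and $\limsup h_k(x_k)\le0$. Passing to a further subsequence, we are in one of two cases.

\medskip\noindent\emph{Case 1: $a_k\to\infty$.} Since $Q_k(x_k)$ is bounded, $p_k\to0$. As $h_k(p_k)<0$, we get $d_k\to0$. For large $k$, the function $h_k$ is convex on a fixed ball about the origin. The part of $\{h_k<0\}$ in this ball is then connected, yet it meets both $U_k$ and $U_k'$. This is a contradiction.

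\medskip\noindent\emph{Case 2: $a_k\to a<\infty$.} By \eqref{quadric}, we may assume that $Q_k$ converges to a polynomial $Q$, which satisfies \eqref{quadric} with $a$ in place of $a_k$. Thus $h_k\to h=Q-u$ smoothly, and $h(0)\le0$. If $h(0)<0$, then for large $k$ we have $d_k=0$ and a fixed ball lies in $\{h_k<0\}$, which gives the same contradiction. So $h(0)=0$.

If also $\grad h(0)=0$, then $2a=\|\grad u\|^2/2u$ at the origin, and \eqref{schouten} gives $\Hess h=-uP_g$ there. Hence either $\grad h(0)\ne0$, or the origin is a critical point and $\Hess h$ is negative definite on a plane $E$ at that point. In neither case is the origin a local minimum of $h$, so $d_k\to0$. Therefore there are points $y_k\in U_k$ and $y_k'\in U_k'$ that converge to the origin.

For a small fixed $\tau>0$, let $\Sigma$ be the point $-\tau\grad h(0)$ in the first case, and the circle $\{e\in E:\|e\|=\tau\}$ in the second. Then $h<0$ on $\Sigma$. Hence $\Sigma$ has a connected neighborhood $W$ on which $h_k<0$ for all large $k$. Let $q$ be $y_k$ or $y_k'$, with $k$ large. We claim that there is $e\in\Sigma$ such that $t\mapsto h_k(q+te)$ is nonincreasing on $[0,1]$. This is clear in the first case. In the second, choose $e\in\Sigma$ with $\langle\grad h_k(q),e\rangle\le0$, and use that $h_k$ is concave in the directions of $E$ near the origin. Since $q+e\in W$, both $y_k$ and $y_k'$ are joined to $W$ within $\{h_k<0\}$. So they lie in the same component of $\{v_k<1\}$, a contradiction.
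\end{proof}

\section{The main results}

We now put the preceding propositions together.

\begin{theorem}\label{main}
Let $f\colon M^n\to\R^{n+p}$, $1\le p\le n-2$, be a conformal immersion of a compact conformally flat manifold. The following assertions are equivalent:
\begin{itemize}
\item[(i)] $M^n$ is Kleinian.
\item[(ii)] At every point, $f$ has a principal normal vector of multiplicity at least $n-p$.
\item[(iii)] Some metric in the conformal class of $M^n$ has a Schouten tensor with at least two positive eigenvalues at every point.
\end{itemize}
If they hold and $M^n=\Omega/\Gamma$, then $\Omega$ is $(n-p-1)$-connected and $\Gamma$ is torsion-free. They always hold when $p\le n-3$.
\end{theorem}

\begin{proof}
Regard $f$ as a map into $\Sp^{n+p}$, and let $g$ be the metric it induces. If $M^n=\Omega/\Gamma$, pull $f$ back to $\Omega$, and let $\varphi$ be its conformal factor relative to the round metrics. By Lemma \ref{blowup} and \eqref{ratio}, the hypothesis of Proposition \ref{chord} is satisfied. Thus $(i)$ implies $(ii)$, and moreover $\Lambda\le1$. Since $n-p\ge2$, Lemma \ref{positive} shows that $(ii)$ implies $(iii)$. Proposition \ref{injective} shows that $(iii)$ implies $(i)$. For $p\le n-3$, assertion $(ii)$ is the theorem of Moore recalled in the introduction.

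Assume from now on that $M^n=\Omega/\Gamma$. Fix $y\in\Omega$ and consider $v(x)=\varphi(x)\|x-y\|^2$. This function is proper on $\Omega$ by Lemma \ref{blowup}, and its only zero is a nondegenerate minimum at $y$. The metric $v^{-2}g=\|x-y\|^{-4}g_{\Sp^n}$ is flat. Hence \eqref{schouten} gives $\Hess v=-vP_g$ at any other critical point, and this form has at least $n-p$ negative eigenvalues by $(ii)$ and Lemma \ref{positive}. These properties persist if $v$ is perturbed away from $y$ into a Morse function that is close to it in the Whitney $C^2$ topology. So $\Omega$ has the homotopy type of a complex with one $0$-cell and all other cells of dimension at least $n-p$. Thus $\Omega$ is $(n-p-1)$-connected.

To show that $\Gamma$ is torsion-free, we adapt the convexity argument behind Kirszbraun's theorem \cite{Ki}. Suppose that $G\subset\Gamma$ is a nontrivial finite subgroup. After a conjugation, $G$ consists of isometries of $\Sp^n$. Take the lifts with respect to the round metric, so that $D(x)=(1,x)$ and $F=\varphi^{-1}(1,f)$. Then $F\circ\gamma=F$ for $\gamma\in G$, and $F\to0$ at $\partial\Omega$.

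The convex hull of $F(\Omega)\cup\{0\}$ is compact and contains timelike vectors. Let $w_0$ maximize $-\|w\|^2$ on it, with maximum $b^2$, $b>0$. Differentiating along segments issuing from $w_0$ gives
\begin{equation}\label{support}
-\langle F(x),w_0\rangle\le b^2\quad\text{for all }x\in\Omega .
\end{equation}
Write $w_0=\sum c_iF(x_i)$ with $c_i>0$ and $\sum c_i\le1$. Averaging over $G$, we may assume that the finite set $\{x_i\}$ is $G$-invariant. The inequality $\Lambda\le1$ reads $-\langle F(x_i),F(x_j)\rangle\le-\langle D(x_i),D(x_j)\rangle$. It is strict when $x_j=\gamma x_i$ with $\gamma\ne\Id$, because the left side then vanishes and $x_j\neq x_i$. Therefore
$$b^2<-\Big\|\sum c_iD(x_i)\Big\|^2\le\Big(\sum c_i\Big)^2\le1 .$$

Let $h=-\langle F,w_0\rangle/b$. This positive function tends to zero at $\partial\Omega$, so it attains a maximum, which is at most $b<1$ by \eqref{support}. In a Lorentz frame whose first vector is $w_0/b$, we have $F/h=(1,\tilde f)$, where $\tilde f$ is a Moebius transform of $f$. The metric induced by $\tilde f$ is $\tilde g=h^{-2}g_{\Sp^n}$. At the maximum point of $h$, equation \eqref{schouten} gives
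$$P_{\tilde g}\le\tfrac12g_{\Sp^n}=\tfrac12h^2\tilde g<\tfrac12\tilde g .$$
This contradicts Lemma \ref{positive}, since $\tilde f$ also satisfies $(ii)$.
\end{proof}

\begin{corollary}\label{classes}
Let $f$ be as in Theorem \ref{main}. Assume that $\pi_1(M)$ is virtually nilpotent (for instance, finite), or that the conformal class of $M^n$ contains a metric of nonnegative scalar curvature. Then $f$ has at every point a principal normal vector of multiplicity at least $n-p$.
\end{corollary}

\begin{proof}
By a theorem of Goldman \cite{Go}, a compact conformally flat manifold with virtually nilpotent holonomy is finitely and conformally covered by $\Sp^n$, a flat torus or a Hopf manifold. These are Kleinian, and we apply Theorem \ref{main} to the cover. In the second case, the developing map is injective by the Liouville theorem of Schoen and Yau for complete conformally flat manifolds of nonnegative scalar curvature (\cite{SY}, completed in \cite{LUY} and \cite{CL}).
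\end{proof}

\begin{corollary}
A compact conformally flat hypersurface $f\colon M^3\to\R^4$ has at most two distinct principal curvatures at every point if and only if $M^3$ is Kleinian. Kleinian or not, it cannot have three distinct principal curvatures at every point.
\end{corollary}

\begin{proof}
The first assertion is the case $n=3$ of Theorem \ref{main}. Suppose that the principal curvatures $\lambda_1,\lambda_2,\lambda_3$ are everywhere distinct. On a finite cover there is a global orthonormal principal coframe $\omega_1,\omega_2,\omega_3$. By Cartan's criterion (see Section 2.3 of \cite{HJ}), the forms $\sqrt{|(\lambda_i-\lambda_j)(\lambda_i-\lambda_k)|}\,\omega_i$, $\{i,j,k\}=\{1,2,3\}$, are closed. The dual vector fields commute and define a transitive action of $\R^3$, so the cover is a torus. This contradicts Corollary \ref{classes}.
\end{proof}

Finally, we turn to isometric immersions of the sphere. Chords of $\Q^m_{\tilde c}$ are measured in its flat ambient space, as in Section 3.

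\begin{theorem}\label{spheres}
Let $f\colon\Sp^n\to\Q^{n+p}_{\tilde c}$, $\tilde c<1$ and $1\le p\le n-1$, be an isometric immersion. Then
$$\|f(x)-f(y)\|\le\|x-y\|\quad\text{for all }x,y\in\Sp^n,$$
and every point is weak-umbilic for $f$.
\end{theorem}

\begin{proof}
The conformal immersion $\hat f$ of Lemma \ref{cylinder} has dimension $n+1$ and codimension $p\le(n+1)-2$. By that lemma, Proposition \ref{chord} applies to it. Setting $t=s$ in \eqref{cylratio}, the inequality $\Lambda\le1$ becomes the one in the statement.

Since $\Theta_{\tilde c}$ is conformal, Proposition \ref{chord} also shows that $f\times\Id\colon\Sp^n\times\R\to\Q^{n+p}_{\tilde c}\times\R$ has at every point a principal normal vector $\eta$ with $\dim E_\eta\ge n+1-p\ge2$. The second fundamental form of $f\times\Id$ is that of $f$, extended by zero along $\partial_t$. If $\eta=0$, then $E_\eta$ contains a unit vector $X$ tangent to $\Sp^n$ with $\alpha^f(X,\cdot)=0$, and the Gauss equation gives $\tilde c=1$. Hence $\eta\ne0$, and $\langle X,\partial_t\rangle\eta=0$ shows that every $X\in E_\eta$ is tangent to $\Sp^n$.

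Given a unit vector $Z$ tangent to $\Sp^n$, choose a unit vector $X\in E_\eta$ orthogonal to it. The Gauss equation yields
$$1-\tilde c=\langle\alpha^f(X,X),\alpha^f(Z,Z)\rangle-\|\alpha^f(X,Z)\|^2=\langle\eta,\alpha^f(Z,Z)\rangle .$$
Thus the shape operator of $\eta$ is $(1-\tilde c)\Id$, and taking $Z\in E_\eta$ gives $\|\eta\|^2=1-\tilde c$. The shape operator of $\eta/\|\eta\|$ is therefore $\sqrt{1-\tilde c}\,\Id$.
\end{proof}

\begin{Remarks}
$(i)$ For $n=2$, Theorem \ref{spheres} is Liebmann's rigidity theorem for the sphere. For general $n$, it shows that none of the local isometric immersions of $\Sp^n$ into $\R^{2n-1}$ free of weak-umbilic points extends to the whole sphere.

$(ii)$ In Theorem \ref{main}, assertion $(ii)$ is a closed condition in the $C^2$ topology. For the metric induced from $\Sp^{n+p}$, the condition in $(iii)$ is open, by the Gauss equation. Hence a compact submanifold satisfying $(ii)$, such as the one in Examples \ref{ex}-$(i)$, cannot be deformed through conformally flat submanifolds into one that violates it, even if the conformal structure is allowed to vary.

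$(iii)$ We do not know whether a compact non-Kleinian conformally flat manifold $M^n$ can be conformally immersed in $\R^{2n-2}$. By Theorem \ref{main}, this is the only way in which the theorems of Cartan and Moore could fail for a compact submanifold in critical codimension.
\end{Remarks}

\end{document}
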